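\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bsum}{\sideset{}{^*}\sum}

\begin{document}
\title[Joint moments with continuous exponents]{Joint moments for the circular $\beta$-ensemble with both exponents continuous}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The joint moments of the characteristic polynomial of the circular $\beta$-ensemble and its derivative depend on two exponents, $s$ and $h$. For general $\beta$ their scaled limit has been evaluated when one of the two is an integer. We prove convergence, and evaluate the limit, for all $\beta>0$, all real $s>-1/2$ and all $-1/2<\re h<s+1/2$. The evaluation comes from an everywhere convergent series for the characteristic function of the limiting trace of the Cauchy $\beta$-ensemble. Its coefficients are products of gamma functions multiplied by finite sums over lattice paths. The same series gives the distribution of the smallest eigenvalue at the hard edge, for all $\beta>0$ and every value of the Laguerre parameter.
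\end{abstract}
\maketitle

\section{Introduction}
\subsection{The joint moments and their scaled limit for continuous exponents}
Let $\theta_1,\dots,\theta_N\in[0,2\pi)$ have the probability density function (PDF) proportional to $\prod_{j<k}|e^{i\theta_k}-e^{i\theta_j}|^\beta$, which defines the circular $\beta$-ensemble. The real function $V(\theta)=\prod_j 2\sin((\theta_j-\theta)/2)$ has the same modulus as the characteristic polynomial. We are concerned with
\begin{equation}\label{F}
\mathcal F_{N,\beta}(s,h)=\big\langle |V(0)|^{2s-2h}\,|V'(0)|^{2h}\big\rangle
\end{equation}
for real $s$ and complex $h$ in the range
\begin{equation}\label{R}
s>-1/2,\qquad -1/2<\re h<s+1/2 .
\end{equation}

For $\beta=2$ these averages were introduced by Hughes \cite{Hu} as a model for joint moments of Hardy's function, following Keating and Snaith \cite{KS}. Winn \cite{Wi} evaluated the large $N$ form for integer $s$ and $2h$, and Assiotis, Keating and Warren \cite{AKW} proved convergence for real $s$ and $h\ge0$. Building on \cite{ABGS}, Bothner and Wei \cite{BW1} expressed the limit for $\re h\ge0$ through a Painlev\'e III$'$ transcendent; see also \cite{BW2}. Convergence for $\re h<0$ is left open in \cite{BW1}.

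Less is known for general $\beta$. Forrester \cite[Theorem 1.1]{Fo22} evaluated the limit as a series of Jack polynomials in $s$ variables when $s$ is a non-negative integer. For $h$ a non-negative integer the series terminates, and the result extends to real $s$ \cite{Fo22,AGS}. Assiotis, Gunes and Soor \cite{AGS} also proved convergence for real $s>0$, $h\ge0$, identifying the limit as a moment of a certain random variable. To our knowledge no evaluation has been available for general $\beta$ when neither exponent is an integer. The purpose of this paper is to give one that holds throughout (\ref{R}).

The statement needs some notation. Put $\gamma=\beta/2$. Let $a,b$ be real with $a>-1$ and $\nu:=a+b+1>0$; for (\ref{F}) the relevant choice is $a=b=s$. For integers $q\ge0$ define
\begin{equation}\label{e}
e_q=q\big(\nu+\gamma(q-1)\big).
\end{equation}
Define weights by $w(0,1)=2b/\nu$, $w(0,-1)=0$ and, for $q\ge1$,
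\begin{equation}\label{w}
\begin{aligned}
w(q,q+1)&=\frac{2(b+\gamma q)(\nu+\gamma(q-1))}{(\nu+2\gamma q)(\nu+\gamma(2q-1))},\\
w(q,q-1)&=\frac{2\gamma q\,(a+1+\gamma(q-1))}{(\nu+\gamma(2q-1))(\nu+\gamma(2q-2))}.
\end{aligned}
\end{equation}
For all $q\ge0$ let $w(q,q)=1-w(q,q+1)-w(q,q-1)$. For integers $p,k\ge0$ set
\begin{align}
A_{p,k}&=\sum_{q_1,\dots,q_k}\ \prod_{j=1}^k\frac{w(q_{j-1},q_j)}{e_{q_j}-e_p-j},\label{A}\\
C_p&=\beta^{e_p}\prod_{j=0}^{p-1}\frac{\Gamma(a+1+j\gamma)\,\Gamma((j+1)\gamma)\,\Gamma(-\nu-(p-1+j)\gamma)}{\Gamma(-b-j\gamma)\,\Gamma(\nu+j\gamma)\,\Gamma(\nu+(p+j)\gamma)}.\label{C}
\end{align}
The finite sum in (\ref{A}) is over paths with $q_0=p$, $q_j\ge0$ and $|q_j-q_{j-1}|\le1$. In particular $A_{p,0}=C_0=1$.

These coefficients multiply powers with exponents in $\mathcal E=\{e_p+k:p,k\ge0\}$. They can be large when two exponents are close, and singular when two coincide, so we add such terms together first. For $n\ge0$ let $\Lambda_n$ be the midpoint of the (leftmost) longest of the intervals into which $\mathcal E$ divides $[n,n+1]$, and let $\Lambda_{-1}=0$. We write
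\begin{equation}\label{star}
\bsum_{p,k}:=\sum_{n=0}^\infty\ \sum_{(p,k)\in\mathcal I_n},\qquad
\mathcal I_n=\{(p,k):\Lambda_{n-1}\le e_p+k<\Lambda_n\}.
\end{equation}
Each inner sum is finite and will be called a block. If a term of a block is singular, the block is evaluated at $(a+\epsilon,b+\epsilon)$ with the same index set, and then $\epsilon\to0$. We will prove that this limit always exists.

\begin{theorem}\label{T1}
Let $\beta>0$, let $(s,h)$ satisfy (\ref{R}), and take $a=b=s$ in (\ref{e})--(\ref{star}). Then
\begin{equation}\label{main}
\lim_{N\to\infty}\frac{\mathcal F_{N,\beta}(s,h)}{N^{2s^2/\beta+2h}}=2^{-2h}\,c_\beta(s)\,m(h),
\end{equation}
where
\begin{equation}\label{m}
m(h)=-\frac2\pi\,\Gamma(1+2h)\sin(\pi h)\,\lim_{T\to\infty}\bsum_{p,k}C_pA_{p,k}\,\frac{T^{\,e_p+k-2h}}{e_p+k-2h}
\end{equation}
and
\begin{equation}\label{c}
c_\beta(s)=\gamma^{s^2/\gamma}\exp\int_0^\infty\Big(\frac{(1-e^{-sx})^2}{(e^x-1)(1-e^{-\gamma x})}-\frac{s^2}{\gamma}e^{-x}\Big)\frac{dx}{x}.
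\end{equation}
The series in (\ref{m}) converges for every $T>0$, and the limit in $T$ is approached with error $O(e^{-cT})$ for any $c<1$. The singularities of the right-hand side of (\ref{m}) at integer values of $2h$ are removable.
\end{theorem}

\begin{remark}\label{R1}
1.~For integer $h$ only the term $(p,k)=(0,2h)$ survives, so $m(h)=(-1)^h(2h)!\,A_{0,2h}$. Summing the paths of length two gives $m(1)=1/((2s-1)(4s/\beta+1))$, in agreement with \cite{Fo22}.\\
2.~For each $\beta$ and almost every $s$, no term is singular and the double series converges absolutely without any grouping; see Remark \ref{R3}.\\
3.~For integer $s$, (\ref{m}) is a second expression for the limit in \cite[Theorem 1.1]{Fo22}. The expression there has the advantage of needing no cutoff $T$.
\end{remark}

\subsection{The trace distribution for the Cauchy $\beta$-ensemble}
Write $\Delta(\mathbf x)=\prod_{j<k}(x_k-x_j)$, and let $\langle\cdot\rangle^{(Cy)}$ denote the average with respect to the PDF on $\mathbb R^N$ proportional to
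\begin{equation}\label{Cy}
\prod_{j=1}^N(1+x_j^2)^{-\gamma(N-1)-1-s}\,|\Delta(\mathbf x)|^\beta .
\end{equation}
Since $V'(0)/V(0)=-\frac12\sum_j\cot(\theta_j/2)$, the substitution $x_j=\cot(\theta_j/2)$ gives \cite[Prop.~2.1]{Fo22}
\begin{equation}\label{red}
\mathcal F_{N,\beta}(s,h)=(N/2)^{2h}\,\mathcal F_{N,\beta}(s,0)\,\big\langle|X_N|^{2h}\big\rangle^{(Cy)},\qquad X_N:=\frac1N\sum_{j=1}^Nx_j .
\end{equation}
The limit in law of $X_N$ is one of the parameters in the ergodic decomposition of the Hua--Pickrell measures \cite{AN}. Its distribution was found for integer $s$ in \cite[Theorem 1.2]{Fo22}. We determine it for all $s$.

\begin{theorem}\label{T2}
Let $\beta>0$, $s>-1/2$ and $a=b=s$. For every $t>0$,
\begin{equation}\label{phi}
\lim_{N\to\infty}\big\langle e^{\pm itX_N}\big\rangle^{(Cy)}=\varphi(t):=\bsum_{p,k}C_pA_{p,k}\,t^{e_p+k}.
\end{equation}
The PDF of $X_N$ converges uniformly to the PDF $\frac1\pi\int_0^\infty\varphi(t)\cos(xt)\,dt$.
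\end{theorem}

For $\beta=2$ the presence of infinitely many fractional powers of $t$ was pointed out in \cite[Appendix]{Fo22}. In that case series of this shape are familiar for Painlev\'e $\tau$-functions \cite{GIL}, and they were brought to bear on joint moments in \cite{B+}. Two consequences of (\ref{phi}) and its proof are given later. They are the rate of divergence of $m(h)$ as $h\to s+1/2$ (Corollary \ref{C1}), and the hard edge gap probability (Corollary \ref{C2}).

\subsection{Outline of the method and its antecedents}
Winn \cite{Wi} transformed the characteristic function of $X_N$ for $\beta=2$ into a Laguerre ensemble average. A direct derivation for general $\beta$ was noted as missing in \cite{Fo22}. We obtain one in \S\ref{S21} from the Plancherel theorem for the Dunkl transform.

The Laguerre average is one component of a linear differential system of size $N+1$. Systems of this kind go back to Davis \cite{Da} and Forrester \cite{Fo93}. Their Frobenius solutions, with connection coefficients given by Selberg integrals, were used at fixed $N$ by Forrester and Rains \cite{FR} and by Forrester and Kumar \cite{FK}. We follow this idea in \S\S\ref{S22}--\ref{S23}, deriving what we need.

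The main work is the passage to $N\to\infty$. We write the system in a basis of Jacobi polynomials, where it is tridiagonal with off-diagonal entries bounded uniformly in $N$. This gives estimates on the Frobenius coefficients that are independent of $N$, up to small denominators. In \S\ref{S3} the small denominators are removed by showing that each block is holomorphic in $\epsilon$ and applying the maximum principle.

\section{Transforming the characteristic function}
\subsection{Winn's identity for general $\beta$}\label{S21}
For $x>0$, $\re a>-1$ and $b\in\mathbb C$ let
\begin{equation}\label{I}
I_N(x;a,b)=\int_{(0,\infty)^N}\prod_{j=1}^Ny_j^a(y_j+x)^be^{-y_j}\,|\Delta(\mathbf y)|^\beta\,d\mathbf y .
\end{equation}
For $\re c>-1$ the Laguerre form of the Selberg integral \cite[Ch.~4]{Fo10} is
\begin{equation}\label{W}
W_N(c):=I_N(x;c,0)=\prod_{j=0}^{N-1}\frac{\Gamma(1+(j+1)\gamma)\,\Gamma(c+1+j\gamma)}{\Gamma(1+\gamma)} .
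\end{equation}
When $\re\nu>0$ we put
\begin{equation}\label{phiN}
\varphi_N(t;a,b)=e^{-t}\,I_N(2t/N;a,b)/W_N(a+b).
\end{equation}

\begin{proposition}\label{P1}
For $\beta>0$, $s>-1/2$ and $t>0$ we have $\langle e^{\pm itX_N}\rangle^{(Cy)}=\varphi_N(t;s,s)$.
\end{proposition}

\begin{proof}
Let $E(\mathbf y,\mathbf z)$ be the Dunkl kernel of type $A_{N-1}$ with multiplicity $\gamma$, and let $\mathbf 1=(1,\dots,1)$. We use three known facts.
\begin{itemize}
\item[(i)] For a suitable constant $c$, the transform
\[
\hat f(\mathbf x)=c\int_{\mathbb R^N} f(\mathbf y)E(\mathbf y,-i\mathbf x)|\Delta(\mathbf y)|^\beta d\mathbf y
\]
preserves the inner product of $L^2(\mathbb R^N,|\Delta|^\beta)$ on $L^1\cap L^2$ \cite{dJ}.
\item[(ii)] $E$ is symmetric in its two arguments, and for $\lambda\in\mathbb C$ we have $E(\lambda\mathbf y,\mathbf z)=E(\mathbf y,\lambda\mathbf z)$ and $E(\mathbf y,\mathbf z+\lambda\mathbf 1)=e^{\lambda\sum y_j}E(\mathbf y,\mathbf z)$ \cite[\S\S2--3]{Ro}.
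\item[(iii)] For $s>-1$ and all $\re z_j>0$,
\[
\int_{(0,\infty)^N}E(-\mathbf y,\mathbf z)\prod_jy_j^s\,|\Delta(\mathbf y)|^\beta d\mathbf y=W_N(s)\prod_jz_j^{-\gamma(N-1)-1-s}.
\]
This goes back to Macdonald and to Baker and Forrester \cite{BF}, and is proved in \cite[\S5]{Ro}.
\end{itemize}
Let $f(\mathbf y)=\prod_jy_j^se^{-y_j}$ on $(0,\infty)^N$, and $f=0$ elsewhere. Since $s>-1/2$, $f$ lies in $L^1\cap L^2$. By (ii) and (iii) with $\mathbf z=\mathbf 1+i\mathbf x$, the function $|\hat f|^2|\Delta|^\beta$ is proportional to (\ref{Cy}). As $\Delta$ is translation invariant, (ii) also shows that $f(\mathbf y+\tau\mathbf 1)$ has transform $e^{i\tau\sum x_j}\hat f(\mathbf x)$. Hence by (i), for $\tau>0$,
\[
\big\langle e^{i\tau\sum x_j}\big\rangle^{(Cy)}=\frac{\int f(\mathbf y+\tau\mathbf 1)f(\mathbf y)|\Delta|^\beta d\mathbf y}{\int f(\mathbf y)^2|\Delta|^\beta d\mathbf y}=e^{-N\tau}\,\frac{I_N(2\tau;s,s)}{W_N(2s)},
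\]
the last step being the substitution $\mathbf y\mapsto\mathbf y/2$. Now put $\tau=t/N$, and note that $X_N$ is symmetrically distributed.
\end{proof}

\subsection{A differential equation and a uniform bound}\label{S22}
Let $v_j=x/(y_j+x)$. Let $G(x,u)$ be the integral (\ref{I}) with the extra factor $\prod_j(1-uv_j)$, and put $\Phi(t,u)=e^{-t}G(2t/N,u)$. This is a polynomial in $u$ of degree at most $N$, and it is holomorphic in $(a,b)$. Introduce the operators
\[
L=\gamma u(1-u)\partial_u^2+(b-\nu u)\partial_u,\qquad M_N=1-2u-\frac2N\,u(1-u)\partial_u .
\]

\begin{proposition}\label{P2}
For $\re a>-1$, $b\in\mathbb C$ and $t>0$,
\begin{equation}\label{pde}
t\,\partial_t\Phi=-L\Phi-t\,M_N\Phi .
\end{equation}
\end{proposition}

\begin{proof}
Let $\omega$ be the integrand of (\ref{I}). Put $J_p=\int v_1\cdots v_p\,\omega$ and $J_p^+=\int v_1^2v_2\cdots v_p\,\omega$. From $x\partial_xv_j=v_j(1-v_j)$ and $x\partial_x\omega=b\,\omega\sum_jv_j$ we get
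\begin{equation}\label{d1}
xJ_p'=pJ_p+p(b-1)J_p^++b(N-p)J_{p+1}.
\end{equation}
For $1\le p\le N$ we have $\int\partial_{y_1}(y_1v_1\cdots v_p\,\omega)=0$. Since $y_1v_1=x(1-v_1)$, the integrand here is $v_2\cdots v_p\,\omega$ multiplied by
\[
(a+1)v_1+(b-1)v_1(1-v_1)-x(1-v_1)+2\gamma\sum_{k\ge2}\frac{x(1-v_1)}{y_1-y_k}.
\]
Use $x/(y_1-y_k)=-v_1v_k/(v_1-v_k)$ and symmetrise in $y_1,y_k$. The $k$th summand then contributes $\gamma J_p$ if $k\le p$, and $\gamma J_{p+1}$ if $k>p$. Thus
\begin{equation}\label{d2}
(a+b+\gamma(p-1))J_p-(b-1)J_p^++\gamma(N-p)J_{p+1}=x(J_{p-1}-J_p).
\end{equation}
Eliminating $J_p^+$ gives, for $0\le p\le N$,
\[
xJ_p'=e_pJ_p+(N-p)(b+\gamma p)J_{p+1}-px(J_{p-1}-J_p).
\]
As $G=\sum_p\binom Np(-u)^pJ_p$, these equations are the coefficients of
\[
x\partial_xG=-LG+x\big(Nu+u(1-u)\partial_u\big)G,
\]
which is equivalent to (\ref{pde}).
\end{proof}

\begin{proposition}\label{P3}
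Let $s>-1/2$ and $s_+=\max(s,0)$. For all $N$ and all $t\ge1$,
\begin{equation}\label{tail}
0<\varphi_N(t;s,s)\le t^{s_+}\exp\big(1-t+4s_+\sqrt{t/\beta}\,\big).
\end{equation}
\end{proposition}

\begin{proof}
For $s\le0$ use $(y+x)^s\le y^s$. For $s>0$ let $\sigma_r=\sum_jv_j^r$, and take averages with respect to the positive weight $\omega$. The case $p=1$ of (\ref{d2}) reads
\[
2s\langle\sigma_1\rangle-(s-1)\langle\sigma_2\rangle+\gamma\langle\sigma_1^2-\sigma_2\rangle=x(N-\langle\sigma_1\rangle).
\]
Since $0\le\sigma_2\le\sigma_1$, it follows that $\gamma(\langle\sigma_1\rangle^2-\langle\sigma_1\rangle)\le Nx$, and so $\langle\sigma_1\rangle\le1+\sqrt{Nx/\gamma}$. Therefore
\[
t\,\partial_t\log(e^t\varphi_N)=s\langle\sigma_1\rangle\le s\big(1+2\sqrt{t/\beta}\,\big).
\]
Integrate from $1$ to $t$, using $\varphi_N(1;s,s)\le1$, which follows from Proposition \ref{P1}.
\end{proof}

\subsection{The Frobenius expansion}\label{S23}
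Define finite $N$ versions of the weights and coefficients by
\begin{align}
w_N(q,r)&=w(q,r)\Big(1+\frac{e_q-e_r+\nu}{\beta N}\Big)-\delta_{q,r}\frac{\nu-2b}{\beta N},\label{wN}\\
C_{p,N}&=C_p\,\rho_{p,N},\qquad \rho_{p,N}=\prod_{j=0}^{p-1}(\gamma N)^{-\nu-2j\gamma}\,\frac{\Gamma(\nu+(N+j)\gamma)}{\Gamma((N-j)\gamma)} .\label{CN}
\end{align}
Note that $w_N(q,q+1)=(1-q/N)\,w(q,q+1)$ vanishes at $q=N$. Let $A_{p,k,N}$ be (\ref{A}) with $w_N$ in place of $w$ and all $q_j\le N$. As $N\to\infty$ we have $w_N\to w$ and $\rho_{p,N}\to1$, and we let the index $N=\infty$ refer to $A_{p,k}$ and $C_p$.

Let $\mathcal Z_N$ be the set of $(a,b)\in\mathbb C^2$ for which $e_q-e_p\in\mathbb Z$ for some $0\le p<q\le N+1$, or $b/\gamma\in\{0,-1,\dots,-N\}$. Since
\begin{equation}\label{diff}
e_q-e_p=(q-p)\big(\nu+\gamma(p+q-1)\big),
\end{equation}
it is a locally finite union of complex lines.

\begin{proposition}\label{P4}
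For $\re a>-1$, $\re\nu>0$, $(a,b)\notin\mathcal Z_N$ and $t>0$,
\begin{equation}\label{frob}
\varphi_N(t;a,b)=\sum_{p=0}^N\sum_{k=0}^\infty C_{p,N}A_{p,k,N}\,t^{e_p+k}.
\end{equation}
\end{proposition}

\begin{proof}
We work on the connected set $\mathcal D=\{\re a>-1,\ b\in\mathbb C\}\setminus\mathcal Z_N$, with no condition on $\nu$ until the end. The Jacobi polynomials
\[
R_q(u)={}_2F_1(-q,\,q+\nu/\gamma-1;\,b/\gamma;\,u),\qquad q\le N+1,
\]
have degree exactly $q$ there. They satisfy $LR_q=-e_qR_q$ and $R_q(0)=1$. Their three term recurrence is $(1-2u)R_q=\sum_rw(q,r)R_r$. With $Y=1-2u$ a direct calculation gives
\[
M_N=Y+\frac{1}{\beta N}\big([L,Y]+\nu Y-(\nu-2b)\big),
\]
and hence $M_NR_q=\sum_rw_N(q,r)R_r$.

Consequently $\Phi_p=\sum_{k\ge0}t^{e_p+k}\sum_{q=0}^Nf_{p,k}(q)R_q$ solves (\ref{pde}) provided
\[
f_{p,0}(q)=\delta_{p,q},\qquad (e_q-e_p-k)f_{p,k}(q)=\sum_rf_{p,k-1}(r)\,w_N(r,q).
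\]
Iterating this recurrence shows that $\sum_qf_{p,k}(q)=A_{p,k,N}$. On compact subsets of $\mathcal D$ the factor on the left has modulus at least a constant times $k$. So each $\Phi_p$ converges for all $t>0$ and is holomorphic on $\mathcal D$. The determinant of $\Phi_0,\dots,\Phi_N$ in the basis $\{R_q\}$ is $t^{\sum e_p}(1+O(t))$, so they form a fundamental system. Thus $\Phi=\sum_pD_p\Phi_p$ with each $D_p$ holomorphic on $\mathcal D$. Setting $u=0$,
\begin{equation}\label{Dp}
e^{-t}I_N(2t/N;a,b)=\sum_{p=0}^ND_p\sum_{k\ge0}A_{p,k,N}\,t^{e_p+k}.
\end{equation}

To find $D_p$, take $(a,b)\in\mathcal D$ real with $b<0$ and $-2\gamma p<\nu<-2\gamma(p-1)$. Since $e_{q+1}-e_q=\nu+2\gamma q$, the exponent $e_p$ is then strictly the smallest. Hence $D_p=(2/N)^{e_p}\lim_{x\to0}x^{-e_p}I_N(x;a,b)$. In (\ref{I}) order the variables increasingly and put $y_j=xz_j$ for $j\le p$. After removing the factor $x^{e_p}$, the integrand is bounded by
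\[
\prod_{j\le p}z_j^a(1+z_j)^b\,|\Delta(z_1,\dots,z_p)|^\beta\ \prod_{j>p}y_j^{a+b+2\gamma p}e^{-y_j}\,|\Delta(y_{p+1},\dots,y_N)|^\beta ,
\]
and it converges to this expression as $x\to0$. The two inequalities for $\nu$ make the bound integrable. The integral over the $z_j$ becomes a Selberg integral on substituting $z=v/(1-v)$. By dominated convergence,
\begin{multline*}
D_p=\Big(\frac2N\Big)^{e_p}\binom Np\,W_{N-p}(\nu-1+2\gamma p)\\
\times\prod_{j=0}^{p-1}\frac{\Gamma(a+1+j\gamma)\,\Gamma(-\nu-(p-1+j)\gamma)\,\Gamma(1+(j+1)\gamma)}{\Gamma(-b-j\gamma)\,\Gamma(1+\gamma)} .
\end{multline*}
This holds on a non-empty open set of real $(a,b)$, and so by analytic continuation throughout $\mathcal D$. Finally, (\ref{W}) gives
\[
\frac{W_{N-p}(\nu-1+2\gamma p)}{W_N(\nu-1)}=\prod_{j=0}^{p-1}\frac{\Gamma(1+\gamma)\,\Gamma(\nu+(N+j)\gamma)}{\Gamma(1+(N-j)\gamma)\,\Gamma(\nu+j\gamma)\,\Gamma(\nu+(p+j)\gamma)} .
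\]
Together with $\binom Np=\prod_{j<p}(N-j)/(j+1)$ and $\sum_{j<p}(\nu+2j\gamma)=e_p$, this shows that $D_p/W_N(\nu-1)=C_{p,N}$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}
Fix real $a>-1$ and $b$ with $\nu>0$. We perturb them to $(a+\epsilon,b+\epsilon)$, where $\epsilon$ is complex and $|\epsilon|\le\epsilon_0:=\frac14\min(1,a+1,\nu)$. Perturbed quantities carry the argument $\epsilon$. Thus $e_p(\epsilon)=e_p+2p\epsilon$, and $\re e_p(\epsilon)\ge e_p/2$. The sets $\mathcal I_n$ and the numbers $\Lambda_n$ always refer to $\epsilon=0$. Constants $K,c,c_1$, and those implied by $O(\cdot)$, depend only on $a,b,\beta$ unless stated otherwise, and $K$ may change from line to line.

\subsection{Estimating the terms}

\begin{proposition}\label{P5}
Let $0\le p\le N\le\infty$, $k\ge0$ and $E=e_p+k$. Suppose that $0<\eta\le1$, and that $e_q(\epsilon)-e_p(\epsilon)$ is at distance at least $\eta$ from $\mathbb Z$ for all $q\ne p$ with $0\le q\le\min(N,p+k)$. Then
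\begin{equation}\label{term}
|C_{p,N}(\epsilon)A_{p,k,N}(\epsilon)|\le K^{E+1}(E+1)^{-E/4}\,\eta^{-K\sqrt{E+1}} .
\end{equation}
\end{proposition}

\begin{proof}
Consider first $A_{p,k,N}$ with $k\ge1$. By (\ref{w}) and (\ref{wN}), the weights $w_N(q,r)$ with $q\le N$ are bounded uniformly in $N$ and $\epsilon$. There are at most $3^k$ paths. Fix one of them and put $d_j=e_{q_j}(\epsilon)-e_p(\epsilon)-j$, so that $|d_j|\ge\eta$.

Let $1\le R\le k^{1/4}$. If $|d_j|\le R$, then $\re e_{q_j}(\epsilon)$ lies in a fixed interval of length at most $3k$. Since $\re(e_{q+l}(\epsilon)-e_q(\epsilon))\ge\gamma l(l-1)$, this leaves $O(\sqrt k)$ possible values of $q_j$. Each value allows at most $2R+1$ values of $j$. So $|d_j|\le R$ for only $O(R\sqrt k)$ indices $j$. Taking $R=1$ and $R=k^{1/4}$ gives $\prod_j|d_j|\ge\eta^{K\sqrt k}\,k^{(k-Kk^{3/4})/4}$, whence
\begin{equation}\label{Ab}
|A_{p,k,N}(\epsilon)|\le K^k\,k^{-k/4}\,\eta^{-K\sqrt k}.
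\end{equation}

Now consider $C_{p,N}$ with $p\ge1$. We have $|\Gamma(z)|\le\Gamma(\re z)$ for $\re z>0$, and $\Gamma(y+d)/\Gamma(y)\le(y+d)^d$ for $y,d>0$. Hence
\[
|\rho_{p,N}(\epsilon)|\le(2+\re\nu(\epsilon)/\gamma)^{\re e_p(\epsilon)}\le K^{p^2}.
\]
In (\ref{C}) apply the reflection formula to $\Gamma(-\nu-(p-1+j)\gamma)$ and, for large $j$, to $\Gamma(-b-j\gamma)$. By (\ref{diff}) we have $\nu+(p-1+j)\gamma=(e_p-e_j)/(p-j)$, so each of the $p$ sines that appear in the denominator has modulus at least $\eta/p$. The sines in the numerator are bounded. Stirling's formula now gives
\begin{align*}
\log|C_{p,N}(\epsilon)|&\le 2\gamma\sum_{j=0}^{p-1}\big(j\log j-(p+j)\log(p+j)\big)+p\log(1/\eta)+O(p^2)\\
&=-2\gamma p^2\log p+p\log(1/\eta)+O(p^2).
\end{align*}
Here $2\gamma p^2\log p=e_p\log e_p+O(p^2)$, and $p^2\le Ke_p$. Combining this with (\ref{Ab}) and the inequality $e_p\log e_p+k\log k\ge E\log(E/2)$ proves (\ref{term}).
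\end{proof}

\begin{remark}\label{R3}
Take $a=b=s$. By (\ref{diff}) and the Borel--Cantelli lemma, for almost every $s$ there is a $c>0$ such that $e_q-e_p$ is at distance at least $c(p+q)^{-3}$ from $\mathbb Z$ for all $p\ne q$. For such $s$ we may use (\ref{term}) at $\epsilon=0$ with $\eta$ of order $(E+1)^{-3}$. This gives the absolute convergence asserted in Remark \ref{R1}.
\end{remark}

\subsection{Summation by blocks}
For $N\le\infty$ and $t>0$ define
\[
B_{n,N}(t;\epsilon)=\sum_{(p,k)\in\mathcal I_n,\ p\le N}C_{p,N}(\epsilon)A_{p,k,N}(\epsilon)\,t^{e_p(\epsilon)+k}.
\]
This is a meromorphic function of $\epsilon$.

\begin{proposition}\label{P6}
There is a $c>0$ such that, for all $n\ge0$ and $N\le\infty$, the function $B_{n,N}(t;\epsilon)$ is holomorphic in $|\epsilon|\le c/(2(n+1))$ and satisfies there
\begin{equation}\label{block}
|B_{n,N}(t;\epsilon)|\le K^{n+1}(n+1)^{-n/4}\big(t^{\Lambda_{n-1}}+t^{\Lambda_n}\big).
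\end{equation}
Moreover $B_{n,N}(t;0)\to B_{n,\infty}(t;0)$ as $N\to\infty$, and for finite $N$
\begin{equation}\label{sumN}
\varphi_N(t;a,b)=\sum_{n\ge0}B_{n,N}(t;0).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: separation of the exponents.} Since $p^2\le Ke_p$, the set $\mathcal E$ has $O(\sqrt{n+1})$ points in $[n,n+1]$, and these include both endpoints. So $\Lambda_n$ is at distance at least $c_1(n+1)^{-1/2}$ from $\mathcal E$. Let $|\epsilon|\le r_n:=c/(n+1)$, where $c\le\epsilon_0/2$. If $e_p\le2(n+1)$, then $|e_p(\epsilon)-e_p|\le Kc(n+1)^{-1/2}$. If $e_p>2(n+1)$, then $\re e_p(\epsilon)>n+1$. Hence, for $c$ small enough, $\re e_p(\epsilon)+k$ lies strictly on the same side of $\Lambda_0,\dots,\Lambda_n$ as $e_p+k$, for all $p$ and $k$.

\emph{Step 2: cancellation of poles for finite $N$.} The values of $\epsilon$ with $|\epsilon|\le\epsilon_0$ and $(a+\epsilon,b+\epsilon)\in\mathcal Z_N$ form a finite set $Z$ of real numbers. It contains all poles of the terms of (\ref{frob}). Let $\epsilon_1\in Z$ with $|\epsilon_1|<r_n$. Let $\mathcal C$ be a circle about $\epsilon_1$, inside $|\epsilon|<r_n$, which meets no point of $Z$ and encloses no other point of $Z$. Only indices $p,q\le N$ occur, so Proposition \ref{P5} applies on $\mathcal C$ with one fixed $\eta$. Put $H_n=B_{0,N}+\dots+B_{n,N}$. By (\ref{frob}), (\ref{term}) and Step 1,
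\[
\varphi_N(t;a+\epsilon,b+\epsilon)-H_n(t;\epsilon)=O(t^{\Lambda_n})\qquad(t\to0),
\]
uniformly on $\mathcal C$, with a constant that may depend on $N$ and $\mathcal C$. The first term is holomorphic in $\epsilon$. So for each integer $l\ge0$,
\[
\oint_{\mathcal C}(\epsilon-\epsilon_1)^l\,H_n(t;\epsilon)\,d\epsilon=O(t^{\Lambda_n}).
\]
By the residue theorem the left-hand side is a finite linear combination of functions $t^x(\log t)^j$ with real $x<\Lambda_n$. Such a combination can be $O(t^{\Lambda_n})$ only if it vanishes identically. Thus $H_n$ has no pole at $\epsilon_1$, and $B_{n,N}=H_n-H_{n-1}$ is holomorphic in $|\epsilon|<r_n$.

\emph{Step 3: the bound.} For $(p,k)\in\mathcal I_n$, the indices $p,q$ in Proposition \ref{P5} are $O(n+1)$. For each pair $p\ne q$, the function $e_q(\epsilon)-e_p(\epsilon)=e_q-e_p+2(q-p)\epsilon$ is an integer at $O(n+1)$ points of $|\epsilon|\le\epsilon_0$. This makes $O((n+1)^3)$ points in all. We can therefore choose $r\in(r_n/2,r_n)$, independent of $N$, such that on the circle $|\epsilon|=r$ Proposition \ref{P5} applies to every term of the block with $1/\eta=O((n+1)^4)$. Then $\eta^{-K\sqrt{E+1}}\le K^{n+1}$. The block has $O(n+1)$ terms, each with $|E-n|\le1$. Together with Step 1 this gives (\ref{block}) on the circle, for all $N\le\infty$.

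For finite $N$, Step 2 and the maximum principle extend the bound to the interior. As $N\to\infty$, $B_{n,N}\to B_{n,\infty}$ uniformly on the circle, and pointwise away from the poles of the individual terms. By the maximum principle again, the convergence is uniform on the closed disc. Hence $B_{n,\infty}$ is holomorphic there and obeys the same bound.

\emph{Step 4: the sum.} Fix $N<\infty$. Take a circle about $0$ which meets no point of $Z$ and encloses no point of $Z\setminus\{0\}$. On it, (\ref{frob}) converges absolutely and uniformly by (\ref{term}). Group the terms into blocks and average over the circle. By Step 2 no block has a pole inside the circle, so we obtain (\ref{sumN}).
\end{proof}

\begin{corollary}\label{C0}
Let $a>-1$ and $b$ be real with $\nu>0$. For all $t>0$,
\begin{equation}\label{lim}
\varphi_\infty(t;a,b):=\lim_{N\to\infty}\varphi_N(t;a,b)=\bsum_{p,k}C_pA_{p,k}\,t^{e_p+k}.
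\end{equation}
Furthermore, let $P_N(t)=\sum_{0\le k<\nu}A_{0,k,N}t^k$, and let $\tilde B_{n,N}$ be $B_{n,N}$ with the terms of $P_N$ omitted. For any $\delta,T>0$ there is a $K'$ such that, for all $0<t\le T$ and $N\le\infty$,
\begin{equation}\label{small}
|\varphi_N(t;a,b)-P_N(t)|\le\sum_{n\ge0}|\tilde B_{n,N}(t;0)|\le K'\,t^{\nu-\delta}.
\end{equation}
\end{corollary}

\begin{proof}
The limit (\ref{lim}) follows from Proposition \ref{P6} by dominated convergence. For (\ref{small}), the blocks with $\Lambda_{n-1}\ge\nu$ are covered by (\ref{block}). Finitely many blocks remain. The omitted terms are regular at $\epsilon=0$, because $e_q\ge\nu>k$ for $q\ge1$. So each $\tilde B_{n,N}$ is holomorphic in a disc about $\epsilon=0$ which does not depend on $N$. All its exponents are at least $\nu$ at $\epsilon=0$. Choose a small circle about $0$ on which their real parts exceed $\nu-\delta$, and on which Proposition \ref{P5} applies with some $\eta>0$. The maximum principle then gives $|\tilde B_{n,N}(t;\epsilon)|\le K't^{\nu-\delta}$ inside this circle, uniformly in $N$.
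\end{proof}

\subsection{Proof of Theorem \ref{T2}}
From here to the end of \S\ref{S3} we take $a=b=s$, so that $\nu=2s+1$, and we write $\varphi_N(t)=\varphi_N(t;s,s)$. Proposition \ref{P1} and (\ref{lim}) give (\ref{phi}). By (\ref{small}), $\varphi(t)\to1$ as $t\to0$, so $\varphi(|t|)$ is a characteristic function by L\'evy's theorem. The bounds $|\varphi_N|\le1$ and (\ref{tail}) show that $\varphi_N\to\varphi$ in $L^1(0,\infty)$. Fourier inversion now gives the uniform convergence of the densities. \qed

\subsection{Proof of Theorem \ref{T1}}
Let $m_N(h)=\langle|X_N|^{2h}\rangle^{(Cy)}$. The density of $X_N$ is bounded, since $\varphi_N$ is integrable. Also (\ref{Cy}) is at most $\prod_j(1+x_j^2)^{-1-s}$, since $|x-y|^2\le(1+x^2)(1+y^2)$. Hence $m_N$ is holomorphic in the strip (\ref{R}).

For $-1/2<h<0$ we have
\[
|x|^{2h}=\kappa(h)\int_0^\infty t^{-2h-1}\cos(xt)\,dt,\qquad \kappa(h):=-\frac2\pi\,\Gamma(1+2h)\sin\pi h .
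\]
The truncations of this integral are bounded by a constant times $|x|^{2h}$, so we may average over $x=X_N$. The result is $m_N(h)=\kappa(h)\int_0^\infty t^{-2h-1}\varphi_N(t)\,dt$. For any $T>0$ this can be written
\begin{multline}\label{split}
\frac{m_N(h)}{\kappa(h)}=\sum_{0\le k<\nu}A_{0,k,N}\frac{T^{k-2h}}{k-2h}+\int_0^Tt^{-2h-1}\big(\varphi_N(t)-P_N(t)\big)\,dt\\
+\int_T^\infty t^{-2h-1}\varphi_N(t)\,dt .
\end{multline}
By (\ref{small}) the first integral is holomorphic for $\re h<s+1/2$, and by (\ref{tail}) the second is entire. So (\ref{split}) holds at every point of the strip with $2h\notin\mathbb Z$.

The same two bounds are uniform in $N$. Dominated convergence therefore shows that $m_N$ converges locally uniformly away from the points $2h\in\mathbb Z$. By the maximum principle it converges on the whole strip, to a holomorphic function $m(h)$. This function satisfies (\ref{split}) with $N=\infty$.

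By (\ref{small}) the first integral may be computed block by block. The bounds on $\tilde B_{n,\infty}(t;\epsilon)$ obtained above hold for all $\epsilon$ in a disc about $0$. So, choosing $\delta<\nu-2\re h$, the integral of each block is the limit as $\epsilon\to0$ of the integral of the perturbed block. The latter is computed term by term. Hence
\begin{equation}\label{exact}
m(h)=\kappa(h)\bigg(\bsum_{p,k}C_pA_{p,k}\frac{T^{e_p+k-2h}}{e_p+k-2h}+\int_T^\infty t^{-2h-1}\varphi(t)\,dt\bigg).
\end{equation}
By (\ref{tail}) the last integral is $O(e^{-cT})$ for any $c<1$. This proves (\ref{m}), together with the statements about the error and the removable singularities.

In view of (\ref{red}), it remains to treat $h=0$. The Morris integral \cite[Ch.~4]{Fo10} gives
\[
\mathcal F_{N,\beta}(s,0)=\prod_{j=0}^{N-1}\frac{\Gamma(1+j\gamma)\,\Gamma(1+2s+j\gamma)}{\Gamma(1+s+j\gamma)^2}.
\]
By Malmst\'en's formula for $\log\Gamma$, the logarithm of the $j$th factor is
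\[
\int_0^\infty e^{-j\gamma x}\,\frac{(1-e^{-sx})^2}{e^x-1}\,\frac{dx}x .
\]
Sum over $j$, and subtract $s^2/\gamma$ times $\log(1+\gamma N)=\int_0^\infty e^{-x}(1-e^{-\gamma Nx})\,dx/x$. What remains is the integral in (\ref{c}) with the extra factor $1-e^{-\gamma Nx}$. That integral converges absolutely for $s>-1/2$. So $N^{-2s^2/\beta}\mathcal F_{N,\beta}(s,0)\to c_\beta(s)$, and (\ref{main}) follows. \qed

\subsection{The pole at $h=s+1/2$}

\begin{corollary}\label{C1}
Let $s>-1/2$, with $2s$ not an odd integer. Then
\begin{equation}\label{res}
\lim_{h\uparrow s+1/2}(2s+1-2h)\,m(h)=\frac{\beta^{2s+1}\,\Gamma(\beta/2)\,\Gamma(s+1)^2}{\pi\,\Gamma(2s+1)\,\Gamma(2s+1+\beta/2)} .
\end{equation}
\end{corollary}

\begin{proof}
For $a=b=s$ the reflection formula turns (\ref{C}) into
\begin{equation}\label{C1f}
C_1=-\frac{\beta^{2s+1}\,\Gamma(\gamma)\,\Gamma(s+1)^2}{2\cos(\pi s)\,\Gamma(2s+1)\,\Gamma(2s+2)\,\Gamma(2s+1+\gamma)},
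\end{equation}
which is regular at the given $s$.

Next, $A_{0,k}=0$ for odd $k$. Indeed, for $2s+1>k$ the characteristic function of $X_N$ is even and $k$ times differentiable, so $A_{0,k,N}=0$ by (\ref{small}). Being rational in $s$, $A_{0,k,N}$ vanishes identically, and we may let $N\to\infty$.

Since $\nu$ is not an even integer, $C_1t^\nu$ is therefore the only non-zero term with exponent $\nu$. The proof of (\ref{small}), with this term also omitted, gives $\varphi(t)=P_\infty(t)+C_1t^\nu+O(t^{\nu+\delta})$ for some $\delta>0$. By (\ref{split}) with $N=\infty$, the limit in (\ref{res}) equals $\kappa(s+1/2)\,C_1$, which is the stated value.
\end{proof}

\begin{remark}
For $\beta=2$ and $2s\notin\mathbb Z$, (\ref{C1f}) agrees with the coefficient obtained by Riemann--Hilbert analysis in \cite{BW1}. For $\beta=2$ and $s$ a positive integer, (\ref{res}) confirms the divergence conjectured in \cite[Remark 2.8]{ABGS} and discussed further in \cite{BW1}.
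\end{remark}

\section{The smallest eigenvalue at the hard edge}
Consider the Laguerre $\beta$-ensemble, with PDF proportional to $\prod_jy_j^be^{-y_j}|\Delta(\mathbf y)|^\beta$ on $(0,\infty)^N$, where $b>-1$. Ram\'irez and Rider \cite{RR} proved that $N\min_jy_j$ has a limiting law, which they described through a random differential operator. When $b$ is a non-negative integer this law is given by a hypergeometric function based on Jack polynomials \cite{Fo94}. Since Corollary \ref{C0} allows $a\ne b$, it yields a series for every $b$.

\begin{corollary}\label{C2}
Let $\beta>0$ and $b>-1$, and take $a=0$ in (\ref{e})--(\ref{star}). For all $t>0$,
\[
\lim_{N\to\infty}\Pr\Big(\min_jy_j>\frac{2t}N\Big)=e^{-t}\bsum_{p,k}C_pA_{p,k}\,t^{e_p+k}.
\]
\end{corollary}

\begin{proof}
The shift $y_j\mapsto y_j+2t/N$ shows that the probability equals
\[
e^{-2t}\,I_N(2t/N;0,b)/W_N(b)=e^{-t}\varphi_N(t;0,b).
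\]
Now apply (\ref{lim}).
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABGS} T. Assiotis, B. Bedert, M.A. Gunes and A. Soor, \emph{On a distinguished family of random variables and Painlev\'e equations}, Probab. Math. Phys. \textbf{2} (2021), 613--642.
\bibitem{AGS} T. Assiotis, M.A. Gunes and A. Soor, \emph{Convergence and an explicit formula for the joint moments of the circular Jacobi $\beta$-ensemble characteristic polynomial}, Math. Phys. Anal. Geom. \textbf{25} (2022); arXiv:2110.05406.
\bibitem{AKW} T. Assiotis, J.P. Keating and J. Warren, \emph{On the joint moments of the characteristic polynomials of random unitary matrices}, Int. Math. Res. Not. (2022), 14564--14603.
\bibitem{AN} T. Assiotis and J. Najnudel, \emph{The boundary of the orbital beta process}, Moscow Math. J. \textbf{21} (2021), 659--694.
\bibitem{BF} T.H. Baker and P.J. Forrester, \emph{Nonsymmetric Jack polynomials and integral kernels}, Duke Math. J. \textbf{95} (1998), 1--50.
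\bibitem{B+} E. Basor, P. Bleher, R. Buckingham, T. Grava, A. Its, E. Its and J.P. Keating, \emph{A representation of joint moments of CUE characteristic polynomials in terms of Painlev\'e functions}, Nonlinearity \textbf{32} (2019), 4033--4078.
\bibitem{BW1} T. Bothner and F. Wei, \emph{Asymptotic analysis of a family of Painlev\'e functions with applications to CUE derivative moments}, arXiv:2511.18118.
\bibitem{BW2} T. Bothner and F. Wei, \emph{Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations}, arXiv:2608.24423.
\bibitem{Da} A.W. Davis, \emph{On the marginal distributions of the latent roots of the multivariate beta matrix}, Ann. Math. Statist. \textbf{43} (1972), 1664--1670.
\bibitem{dJ} M.F.E. de Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.
\bibitem{Fo93} P.J. Forrester, \emph{Recurrence equations for the computation of correlations in the $1/r^2$ quantum many-body system}, J. Stat. Phys. \textbf{72} (1993), 39--50.
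\bibitem{Fo94} P.J. Forrester, \emph{Exact results and universal asymptotics in the Laguerre random matrix ensemble}, J. Math. Phys. \textbf{35} (1994), 2539--2551.
\bibitem{Fo10} P.J. Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.
\bibitem{Fo22} P.J. Forrester, \emph{Joint moments of a characteristic polynomial and its derivative for the circular $\beta$-ensemble}, Probab. Math. Phys. \textbf{3} (2022), 145--170.
\bibitem{FK} P.J. Forrester and S. Kumar, \emph{Computable structural formulas for the distribution of the $\beta$-Jacobi edge eigenvalues}, arXiv:2006.02238; \emph{Differential recurrences for the distribution of the trace of the $\beta$-Jacobi ensemble}, arXiv:2011.00787.
\bibitem{FR} P.J. Forrester and E.M. Rains, \emph{A Fuchsian matrix differential equation for Selberg correlation integrals}, Commun. Math. Phys. \textbf{309} (2012), 771--792.
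\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and IIIs}, J. Phys. A \textbf{46} (2013), 335203.
\bibitem{Hu} C.P. Hughes, \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol, 2001.
\bibitem{KS} J.P. Keating and N.C. Snaith, \emph{Random matrix theory and $\zeta(1/2+it)$}, Commun. Math. Phys. \textbf{214} (2000), 57--89.
\bibitem{RR} J.A. Ram\'irez and B. Rider, \emph{Diffusion at the random matrix hard edge}, Commun. Math. Phys. \textbf{288} (2009), 887--906.
\bibitem{Ro} M. R\"osler, \emph{Riesz distributions and Laplace transform in the Dunkl setting of type A}, J. Funct. Anal. \textbf{278} (2020), 108506; arXiv:1905.09493.
\bibitem{Wi} B. Winn, \emph{Derivative moments for characteristic polynomials from the CUE}, Commun. Math. Phys. \textbf{315} (2012), 531--562.
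\end{thebibliography}
\end{document}
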